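\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\allowdisplaybreaks

\begin{document}
\title{Critical exponents for weakly coupled chains of hard-core bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single chain of hard-core bosons has no condensate, while the half-filled gas on the cubic lattice does. The crossover between the two has been studied since the 1970s by combining bosonization with a mean-field approximation for the hopping $\eps$ between chains. We prove the power laws predicted in this way for the half-filled gas in three dimensions, which is the spin-$1/2$ XY model. For all small $\eps$ the ground state has a condensate density of exact order $\eps^{1/3}$, and the critical temperature is of order $\eps^{2/3}$ up to a logarithm. The proof uses reflections to carry an identity for vertex operators from a finite system to the infinite one, together with a renormalized sum rule.
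\end{abstract}
\maketitle

\section{Introduction}

A gas of \emph{hard-core bosons} consists of particles which hop between the sites of a lattice, with at most one particle at each site. It is said to \emph{condense} if a positive fraction of the particles occupy the constant orbital. In spin language this is long-range order in the spin-$1/2$ XY model. In one dimension the model reduces to free fermions \cite{LSM}, the ground state correlation decays like $|x|^{-1/2}$ \cite{McC}, and there is no condensate. On $\Z^3$ at half filling, condensation at low temperature was proved by Dyson, Lieb and Simon \cite{DLS}. Kennedy, Lieb and Shastry \cite{KLS} proved it for the ground state in every dimension $d\ge2$.

Between these cases lies an array of chains, with hopping $1$ along the chains and a small hopping $\eps$ between them. Such arrays describe quasi-one-dimensional magnets and superconductors, and atoms in optical lattices. The standard theory treats each chain exactly and its neighbours as a mean field \cite{EL,SIP,Sch,CHG}. For hard-core bosons it predicts a condensate density of order $\eps^{1/3}$ and a critical temperature of order $\eps^{2/3}$; see \cite{BLK} for a numerical study of the model considered here. The problem is to decide whether these laws hold for the model itself. Perturbation theory in $\eps$ diverges. The method of \cite{DLS,KLS}, reviewed in \cite{BU}, compares a sum rule with an integral that diverges as $\eps\to0$. To our knowledge the published results do not even give a nonzero condensate for small $\eps$. We prove the following.

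\begin{theorem}\label{thm1}
For all sufficiently small $\eps>0$, the ground state of the half-filled three-dimensional array has a condensate density between $c\eps^{1/3}$ and $C\eps^{1/3}$. Its critical temperature lies between $c\eps^{2/3}/\log(1/\eps)$ and $C\eps^{2/3}$.
\end{theorem}

The precise statement is Theorem \ref{thm2} below. Both exponents are thus determined. We do not remove the logarithm, and the argument does not cover planar arrays or other fillings.

\subsection{Definition of the model}
Let $L$ be a power of two. We write the sites of $\Lambda=(\Z/L\Z)^3$ as $(x,y)$, where $x\in\Z/L\Z$ is the position along a chain and $y\in(\Z/L\Z)^2$ labels the chain. Each site carries a copy of $\mathbb C^2$ with creation and annihilation operators $b^*,b$, and operators at different sites commute. For $0\le\eps\le1$ set
\[
H=-\frac12\sum_{x,y}\big(b^*_{x+1,y}b_{x,y}+\text{h.c.}\big)
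-\frac\eps2\sum_{x}\sum_{y\sim y'}\big(b^*_{x,y}b_{x,y'}+\text{h.c.}\big),
\]
where the last sum is over unordered pairs of neighbouring chains. Let $Z=\Tr e^{-\beta H}$ and let $\la\cdot\ra$ be the Gibbs state. Its limit as $\beta\to\infty$ is the ground state. We write $O(t)=e^{tH}Oe^{-tH}$, and products of such operators are always time ordered. Put
\[
X=b+b^*,\qquad G(x,y,t)=\la X_{x,y}(t)X_{0,0}(0)\ra,\qquad
m_L^2=L^{-3}\sum_{x,y}G(x,y,0).
\]
The off-diagonal entries of $-H$ are nonnegative, so $G\ge0$. The condensate density is $m_L^2/2$. Throughout, $c$ and $C$ denote positive constants, which are absolute unless a dependence is displayed.

\subsection{The crossover length}
In a space-time box of side $\ell$, the term of second order in $\eps$ has size $\eps^2\ell^3$. The chains therefore begin to feel each other at the length
\[
\ell=\eps^{-2/3}.
\]

\begin{theorem}\label{thm2}
There are $\eps_0,c,C>0$ such that the following holds for $0<\eps\le\eps_0$.
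\begin{enumerate}
\item[(i)] If $C\ell\log\ell\le\beta\le\infty$, then
$c\eps^{1/3}\le\liminf_{L\to\infty}m_L^2\le\limsup_{L\to\infty}m_L^2\le C\eps^{1/3}$.
\item[(ii)] If $\beta\le c\ell$, then $\lim_{L\to\infty}m_L^2=0$.
\end{enumerate}
\end{theorem}

\subsection{The approach}
At the distance $K\ell$ we show that the correlation along a chain is at least $c(K\ell)^{-1/2}$, with $c$ independent of $K$. We then show that the part of it which does not come from the condensate is smaller by a factor that tends to zero as $K\to\infty$.

The first statement would follow from Ginibre's inequality in a classical XY model. Here we obtain it in the scaling limit. Inserting a particle and a hole turns out to be equivalent to a positive local reweighting of the world lines, and the logarithm of the weight is odd under the exchange of particles and holes. For the second statement the usual infrared bound loses a factor $\log\ell$. We remove this factor by smoothing $X$ in real time.

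Several ingredients are classical. The reflection inequalities are those of \cite{FILS}, and their use for energy bounds follows the practice of constructive field theory \cite{GJ}. Lemma \ref{pairing} is an alternating path argument as in \cite{HL}. Lower bounds from charge symmetry and Jensen's inequality are standard for Coulomb gases, see \cite{FP}. The bosonization of a chain goes back to \cite{ML,Hal}, and the appearance of vertex operators in its form factors is known, see \cite{SGCI,KM}. We prove the form of it that we need.

\section{Asymptotic results}\label{results}

Below, $n\ge64$ is a power of two, $L\ge4n$ and $4n\le\beta<\infty$. All bounds are uniform in $L$ and $\beta$. Let $f_n$ be the uniform probability on $\{0,\dots,n-1\}$ and $\phi_n$ the uniform probability density on $[0,n]$. For a function $f$ on the chain $y=0$ and an operator $O$, write
\[
X(f)=\sum_xf(x)X_{x,0},\qquad O[\phi]=\int\phi(t)O(t)\,dt .
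\]

\begin{proposition}\label{upper}
If $\eps n^{3/2}\le\lambda$, then $\la X_{0,0}[\phi_n]^2\ra\le C(\lambda)n^{-1/2}$.
\end{proposition}

In the next bound it is essential that the constant does not depend on $\lambda$.

\begin{proposition}\label{lower}
There is an absolute constant $c_1>0$ such that, for every $\lambda$, if $\eps n^{3/2}\le\lambda$ and $n\ge n_0(\lambda)$, then $\la X(f_n)[\phi_n]^2\ra\ge c_1n^{-1/2}$.
\end{proposition}

The last proposition is the renormalized sum rule.

\begin{proposition}\label{sumrule}
Let $\delta>0$ be small, $\eps n^{3/2}\le1$ and $n\ge n_1(\delta)$. There is a decomposition $X(f_{n/8})=\tilde X+R$ into self-adjoint operators on the chain $y=0$ such that
\[
\la[\tilde X,[H,\tilde X]]\ra\le C\delta^{-5}n^{-3/2},\qquad
\la R[\phi_n]^2\ra\le C\delta^{1/2}n^{-1/2}.
\]
\end{proposition}

Section \ref{regimes} deduces Theorem \ref{thm2}. Propositions \ref{upper} and \ref{sumrule} are proved in Section \ref{coupled}, and Proposition \ref{lower} in Section \ref{asymptotics}.

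\section{The two temperature regimes}\label{regimes}

For an operator $A$ and $\omega\in(2\pi/\beta)\Z$, expansion in eigenvectors of $H$ gives
\[
\mathcal G_A(\omega):=\int_0^\beta\cos(\omega t)\la A^*(t)A\ra\,dt
=\frac1Z\sum_{i,j}|A_{ij}|^2\,\frac{(e^{-\beta E_j}-e^{-\beta E_i})(E_i-E_j)}{(E_i-E_j)^2+\omega^2},
\]
with the usual convention when the denominator vanishes. This is a nonnegative quadratic form in $A$, and
\begin{equation}\label{lehmann}
\mathcal G_A(\omega)\le\mathcal G_A(0),\qquad
\omega^2\mathcal G_A(\omega)\le\la[A^*,[H,A]]\ra .
\end{equation}
Let $\hat G(k,q,\omega)=\mathcal G_A(\omega)$ for $A=L^{-3/2}\sum e^{i(kx+q\cdot y)}X_{x,y}$, where the momenta have coordinates in $(-\pi,\pi]$. The infrared bound \cite{DLS,FILS} states that $\hat G(k,q,0)\le C/(k^2+\eps|q|^2)$ for $(k,q)\ne0$. Together with \eqref{lehmann} it gives
\begin{equation}\label{IR}
0\le\hat G(k,q,\omega)\le\frac{C}{k^2+\eps|q|^2+\omega^2}.
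\end{equation}
Fourier inversion gives
\begin{equation}\label{fourier}
\la X(f)[\phi]^2\ra=\frac1{\beta L^3}\sum_{k,q,\omega}|\hat f(k)|^2|\hat\phi(\omega)|^2\hat G(k,q,\omega),
\qquad m_L^2=\frac1{\beta L^3}\sum_\omega\hat G(0,0,\omega).
\end{equation}

\subsection{Low temperature}
\begin{proof}[Proof of Theorem \ref{thm2}(i)]
The errors $o(1)$ below tend to zero as $L\to\infty$ uniformly in $\beta\ge1$, so it suffices to treat finite $\beta$. Let $r$ be the power of two in $(\ell/2,\ell]$.

By \eqref{IR}, the frequencies $|\omega|>1/r$ contribute $o(1)$ to $m_L^2$. For the others $|\hat\phi_r|^2\ge1/2$. Hence $m_L^2\le2\la X_{0,0}[\phi_r]^2\ra+o(1)$, and Proposition \ref{upper} gives the upper bound.

For the lower bound let $n=Kr$, where $K$ is a large power of two, and take $f=f_{r/8}*f_{2n}$ and $\phi=\phi_r*\phi_{2n}$. Both functions equal $1/(2n)$ on $[n,2n)$. Since $G\ge0$, Proposition \ref{lower} with $\lambda=K^{3/2}$ gives
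\begin{equation}\label{start}
\la X(f)[\phi]^2\ra\ge\frac{c_1}{16}\,n^{-1/2}
\end{equation}
once $\eps$ is small in terms of $K$. We have $|\hat f|,|\hat\phi|\le1$, and both $L^{-1}\sum|\hat f|^2$ and $\beta^{-1}\sum|\hat\phi|^2$ are at most $1/n$. Put
\[
\delta=K^{-2},\qquad \eta=K^{-6},\qquad q_0(\omega)=\eta\min(1,r|\omega|).
\]
We split the first sum in \eqref{fourier} into four regions.

\smallskip\noindent\emph{Region I: $q=0$.} The terms with $k=0$ give at most $m_L^2$. By \eqref{IR}, the rest give at most $CL^{-3}\sum_{k\ne0}(k^{-2}/\beta+|k|^{-1})=o(1)$.

\smallskip\noindent\emph{Region II: $q\ne0$ and $\omega=0$.} Summing \eqref{IR} over $q$ first, we get at most
\[
\frac{C}{\beta\eps L}\sum_{k\ne0}|\hat f(k)|^2\log\Big(2+\frac{\eps}{k^2}\Big)+o(1)
\le\frac{C\log n}{\beta\eps n}+o(1)\le\frac{Cr\log n}{\beta}\,n^{-1/2}+o(1).
\]

\smallskip\noindent\emph{Region III: $\omega\ne0$ and $|q|\ge q_0(\omega)$.} Using $\hat G\le C/(\eps|q|^2)$, we get at most
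\[
\frac{C}{\eps n}\cdot\frac1\beta\sum_{\omega\ne0}|\hat\phi(\omega)|^2\log\frac1{q_0(\omega)}
\le\frac{C\log(K/\eta)}{\eps n^2}\le\frac{C\log K}{K^{3/2}}\,n^{-1/2}.
\]

\smallskip\noindent\emph{Region IV: $\omega\ne0$ and $0<|q|<q_0(\omega)$.} For an operator $O$ on the chain $y=0$, with translates $O_y$, let $\hat G_O(q,\omega)=\mathcal G_A(\omega)$ for $A=L^{-1}\sum_ye^{iq\cdot y}O_y$. Apply Proposition \ref{sumrule} at scale $r$. Then
\[
\frac1L\sum_k|\hat f(k)|^2\hat G(k,q,\omega)\le\hat G_{X(f_{r/8})}(q,\omega)\le2\hat G_{\tilde X}(q,\omega)+2\hat G_R(q,\omega).
\]
The second term contributes at most $2\la R[\phi_r]^2\ra\le C\delta^{1/2}r^{-1/2}$. For the first, note that $[\tilde X_{y'},[H,\tilde X_y]]$ vanishes unless $y'=y$ or $y'\sim y$. The form $\la[A^*,[H,A]]\ra$ is nonnegative, so \eqref{lehmann} and the Cauchy--Schwarz inequality give $\hat G_{\tilde X}\le C\delta^{-5}r^{-3/2}\omega^{-2}$. For each $\omega$ the region contains at most $CL^2\eta^2r^2\omega^2$ values of $q$, and $\beta^{-1}\sum|\hat\phi_r|^2=1/r$. Thus the region contributes at most
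\[
C\big(\delta^{1/2}+\eta^2\delta^{-5}\big)r^{-1/2}\le CK^{-1/2}n^{-1/2}.
\]

Fix $K$ so large that Regions III and IV together give at most $c_1n^{-1/2}/64$. Region II obeys the same bound, up to $o(1)$, when $\beta\ge C\ell\log\ell$ with $C$ large. By \eqref{start}, $\liminf m_L^2\ge c_1n^{-1/2}/32\ge c\eps^{1/3}$.
\end{proof}

\subsection{High temperature}
\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $G^0(x,t)$ be the correlation along a chain when $\eps=0$, and put $g(x)=\int_0^\beta G^0(x,t)\,dt$. The complex rotation bound \cite{KT} gives $G^0(x,0)\le Ce^{-c|x|/(1+\beta)}$. Inequality \eqref{RP} below extends this to all $t$, so
\[
g(x)\le C\beta e^{-c|x|/(1+\beta)}.
\]
For large $\beta$, Proposition \ref{upper} with $4n\le\beta<8n$ gives $g(x)\le g(0)\le C\beta^{1/2}$. By \eqref{RP}, $g$ is log-convex along the odd sites, and its value at an even site $x\ne0$ is at most the geometric mean of the two adjacent values. Interpolating between $x=1$ and $x\approx\beta^2$ yields $g(x)\le C\beta^{1/2}e^{-c|x|/\beta}$. Hence, for all $\beta$ and large $L$,
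\[
S_0:=\sum_xg(x)\le C(1+\beta)^{3/2}.
\]
Now let $S=\hat G(0,0,0)$. Expand $Z\la b^*_{0,0}(0)b_{x,y}(t)\ra$ in the hops between chains, and apply Lemma \ref{pairing} to $b^*_{0,0}(0)$ on its own chain. Its partner is either $b_{x,y}(t)$ or one end of a hop. In the second case the other end of the hop becomes a new source. Summing up gives $S\le S_0+C\eps S_0S$. If $\beta\le c\ell$ then $S\le2S_0$, and so
\[
m_L^2\le\frac1{\beta L^3}\sum_\omega\min(2S_0,C\omega^{-2})\longrightarrow0.\qedhere
\]
\end{proof}

\section{World lines and reflections}\label{worldlines}

Expanding $e^{-\beta H}$ in the hopping terms represents $Z$ as an integral over configurations of world lines, with positive weights. The resulting probability measure is invariant under the exchange of particles and holes. We write $b^+=b^*$ and $b^-=b$.

\begin{lemma}\label{pairing}
For distinct space-time points $v_1,\dots,v_{2p}$ and signs $\sigma_i$,
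\[
\Big\la\prod_ib^{\sigma_i}(v_i)\Big\ra\le\sum_{j:\,\sigma_j=-\sigma_1}\la b^{\sigma_1}(v_1)b^{\sigma_j}(v_j)\ra\Big\la\prod_{i\ne1,j}b^{\sigma_i}(v_i)\Big\ra .
\]
This holds on any finite graph with nonnegative hopping.
\end{lemma}
\begin{proof}
Let $M\ge0$ be the one-particle hopping matrix. Up to $O(h^2)$, the entry of $e^{-hH}$ between two sets of occupied sites is the permanent of the corresponding submatrix of $1+hM$. Discretize time with step $h$ and split each space-time point $v$ into $v^{\rm in}$ and $v^{\rm out}$. Join these two by an edge of weight one, and join $v^{\rm out}$ to the in-vertices of the next time step with the weights $1+hM$. The discretized $Z$ counts the weighted perfect matchings of this bipartite graph. Inserting $b^+(v)$ deletes $v^{\rm in}$, and inserting $b^-(v)$ deletes $v^{\rm out}$.

Superimpose a matching with all the insertions and a matching with none. The alternating path from $v_1$ ends at some $v_j$ of opposite sign. Swapping the two matchings along it is injective and preserves the weight. Now let $h\to0$.
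\end{proof}

Iterating the lemma gives, for $f,\phi\ge0$,
\begin{equation}\label{wick}
\Big\la\prod_{i=1}^{2p}X(v_i)\Big\ra\le\Big(\max_i\sum_{j\ne i}G(v_i-v_j)\Big)^p,\qquad
\big\la e^{X(f)[\phi]}\big\ra\le e^{\frac12\la X(f)[\phi]^2\ra}.
\end{equation}

A \emph{block} is a box $B$ of sites times an interval of time. Its \emph{boundary data} are the initial and final occupations of $B$ and the list of hops across bonds leaving $B$, each with its time and direction. Given these data, the \emph{plain weight} of the block is a matrix element of the evolution generated by the hopping inside $B$, with $b^\pm$ inserted for every incoming or outgoing hop. A \emph{local observable} $\Phi$ changes this weight by inserting operators on $B$ or by reweighting world lines in the block. Linear combinations and integrals of such changes are allowed. If space-time is tiled by blocks, then $Z\la\Phi\ra$ is the integral over all boundary data of the product of the weights.

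The \emph{mirror image} of a weight in a spatial face is obtained by reflecting, exchanging particles and holes, and conjugating. In a temporal face we reverse time and conjugate. These operations preserve the plain weight and the data on the mirror. Cut space-time into an even number $m$ of slabs perpendicular to one direction. The total weight is then $\Tr(T_1\cdots T_m)$, where $T_i$ is an integral operator on the $L^2$ space of data on a plane, and the mirror image of a slab has the operator $T_i^*$. The Schatten norms satisfy
\begin{equation}\label{holder}
|\Tr(T_1\cdots T_m)|\le\prod_i\|T_i\|_m,\qquad\|T\|_m\le\|T\|_2 .
\end{equation}
Here $\|T\|_2^2$ is the finite weight of the periodic system made of the slab and its mirror image.

With $m=2$, the Cauchy--Schwarz inequality gives the following on a single periodic chain, for $i,j\ge0$ less than half its length:
\begin{equation}\label{RP}
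G(i+j+1,t)^2\le G(2i+1,0)\,G(2j+1,0),\qquad g(i+j+1)^2\le g(2i+1)\,g(2j+1).
\end{equation}
As before, $g(x)=\int_0^\beta G(x,t)\,dt$.

\section{Uniform bounds for a single ring}\label{ring}

Let $H_n$ be the Hamiltonian of one periodic chain of $n\ge4$ sites, $n$ a power of two. By the Jordan--Wigner transformation \cite{LSM} it describes fermions with energies $-\cos p$. The boundary condition is antiperiodic for an even number of particles and periodic for an odd number. The ground state is unique, its energy is $E_n=-1/\sin(\pi/n)$, and the gap is at least $c/n$. In particular,
\begin{equation}\label{casimir}
n/\pi\le-E_n\le n/\pi+C/n .
\end{equation}
Put $\K=n(H_n-E_n)$. Call a particle outside the Fermi sea $|p|<\pi/2$, or a hole inside it, an \emph{excitation}. Each excitation costs $|\cos p|$, and their number is even. It follows that an eigenvector has at most $C(1+\K)^{1/2}$ excitations, that its total momentum $k$ satisfies $|\sin k|\le C(H_n-E_n)$, and that
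\begin{equation}\label{trace}
\Tr e^{-s\K}\le Ce^{C/s}.
\end{equation}

\begin{lemma}\label{twopoint}
The ground state correlation satisfies $G_n(x,t)\le C(1+|x|+t)^{-1/2}e^{-ct/n}$. For fixed $n$ and all large $\beta$, so does the thermal correlation on $0\le t\le\beta/2$.
\end{lemma}
\begin{proof}
The case $t=0$ is Lemma \ref{toeplitz}, and \eqref{RP} then gives $G_n(x,t)\le C(1+|x|)^{-1/2}$. Let $\mu$ be the joint spectral measure of momentum and excitation energy in the vector $X_0\psi$, where $\psi$ is the ground state. Its momentum marginal has Fourier coefficients $G_n(x,0)$. Testing against a Fej\'er kernel gives $\mu(|\sin k|\le1/r)\le Cr^{-1/2}$ for $1\le r\le n/4$. The bound on the momentum and the gap now show that the energies below $1/r$ have mass at most $Cr^{-1/2}$ for all $r\ge1$, and that there is no mass below $c/n$. Hence
\[
G_n(x,t)\le G_n(0,t)\le C(1+t)^{-1/2}e^{-ct/n}.
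\]
The thermal correlation equals $G_n(x,t)+G_n(x,\beta-t)$ up to an error $C(n)e^{-c\beta/n}$.
\end{proof}

\begin{lemma}\label{energy}
Write $U(t)=e^{-t(H_n-E_n)}$. For $1\le r\le n$ and $0\le s\le r$,
\begin{equation}\label{sandwich}
\|U(r)X_xU(s)X_{x'}U(r)\|\le C\big(1+\min(r,|x-x'|+s)\big)^{-1/2}.
\end{equation}
For real $f$ with $|f|\le1$ and every $E\ge1$,
\begin{equation}\label{field}
\pm n^{-3/4}X(f)\le CE^{-7/8}(\K+E).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $r$ is large, since $\|X\|=1$. Let $A$ be the operator in \eqref{sandwich}. Then $\Tr(AA^*)^j$ is $e^{\beta E_n}$ times the weight of a ring of duration $\beta\le6jr$ with $4j$ insertions. Cut the ring into $m$ arcs of length $d$, where $d\in[r/4,r/2]$ is a power of two. Place the cuts at distance at least $d/8$ from $x$ and $x'$.

In \eqref{holder}, a plain arc has $\|T\|_m=Z_n^{1/m}$, where $Z_n=\Tr e^{-\beta H_n}$. For each of the one or two arcs with insertions we use $\|T\|_2$. Its square is $Z_{2d}$ times a correlation on the ring of $2d$ sites. By \eqref{casimir}, $Z_{2d}^{1/2}Z_n^{-1/m}\le C^j$ for large $j$.

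On the small ring, the insertions come in groups separated in time by at least $2r$. Mirror images are at distance at least $d/4$. By Lemma \ref{twopoint}, the maximum in \eqref{wick} is therefore bounded by the right side $\rho$ of \eqref{sandwich}. The small rings carry $8j$ insertions in total, so $\Tr(AA^*)^j\le(C\rho)^{2j}$. Letting $j\to\infty$ proves \eqref{sandwich}.

For \eqref{field}, apply $\|T\|_m\le\|T\|_2$ to $\Tr e^{-\beta(H_n-hX(1))}$, again with arcs of length $d$. On the ring of $2d$ sites, Lemma \ref{twopoint} gives $\sum_x\int G\,dt\le Cd^{3/2}$. Using \eqref{wick} and \eqref{casimir} and letting $\beta\to\infty$, we obtain
\[
hX(1)\le H_n-E_n+Cn(d^{-2}+h^2d^{3/2}).
\]
Take $h=d^{-7/4}$ and $d$ comparable to $nE^{-1/2}$. If no such $d\ge2$ exists, then $E\ge cn^2$ and the bound is trivial. This proves \eqref{field} for $f=1$. The general case follows on replacing a vector by its entrywise absolute value, which does not increase the quadratic form of $\K$.
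\end{proof}

From now on we consider up to sixteen uncoupled rings, and $\K$ denotes the sum of their scaled Hamiltonians. Let $P_E$ be the projection onto $\K\le E$, and let $\Pi_i$ be the projection onto $2^i\le1+\K<2^{i+1}$. Define
\[
\|O\|_*=\|(1+\K)^{-2/5}O(1+\K)^{-2/5}\|\le\sum_{i,j\ge0}2^{-2(i+j)/5}\|\Pi_iO\Pi_j\| .
\]
We need the density and current modes of one ring,
\[
\rho_k=\sum_xe^{-2\pi ikx/n}\big(b_x^*b_x-\tfrac12\big),\qquad
j_k=\frac i2\sum_xe^{-2\pi ikx/n}\big(b^*_{x+1}b_x-b^*_xb_{x+1}\big),
\]
and the hopping between two rings,
\[
W=n^{-1/2}\sum_xf(x)\,b^*_{x,y}b_{x,y'},\qquad |f|\le1.
\]

\begin{lemma}\label{norms}
For $1\le E'\le E$ and real $f$ with $|f|\le1$,
\begin{gather*}
\|P_En^{1/4}b_xP_E\|\le CE^{1/4},\qquad\|P_En^{-3/4}X(f)P_E\|\le CE^{1/8},\\
\|P_EWP_{E'}\|\le C(E'+\log E)^{1/2},\qquad\|\rho_kP_E\|+\|j_kP_E\|\le C(|k|+E^{1/2}).
\end{gather*}
Consequently $n^{1/4}b_x$ and $W$ have bounded $*$-norm, and $\|\rho_k\|_*+\|j_k\|_*\le C(1+|k|)$.
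\end{lemma}
\begin{proof}
The matrix $U(t)$ has nonnegative entries and $0\le b^\pm\le X$ entrywise. So \eqref{sandwich} remains true with $b^\pm$ in place of either $X$. For $E\le n$, taking $r=s=n/E$ gives the first bound, which is trivial for $E>n$. The second is \eqref{field}.

The third bound is trivial if $E'>n$. Otherwise put $r=n/E'$ and $s=n/E$, and apply \eqref{sandwich} on both rings:
\[
\|U(s/2)WU(r)\|^2\le\frac Cn\sum_{x,x'}\big(1+\min(r,|x-x'|+s)\big)^{-1}\le C(E'+\log E).
\]

For $k\not\equiv0$, the operators $\rho_k$ and $j_k$ move one fermion by $k$ places, with coefficients of modulus at most one. A vector with $\nu$ excitations allows at most $|k|+\nu$ such moves, so the Schur test gives the last bound. For $k\equiv0$ the operators are diagonal and bounded by $C(1+\nu)$. The bounds on the $*$-norms follow by summing over $\Pi_i,\Pi_j$, using the adjoint estimates as well.
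\end{proof}

\section{Uniform bounds for the coupled chains}\label{coupled}

\subsection{Reduction to a finite system}
Tile space-time by $M$ blocks. Each consists of $2\times2$ chains, $n/2$ sites along the chains, and a time interval of length $\theta n$. We choose $\theta\in[1,2]$ so that the number of blocks in every direction is even. Let $\Phi$ be a local observable. Using the first inequality of \eqref{holder} in each of the four directions spreads $\Phi$ to all blocks. The second inequality then reduces the number of blocks in each direction to two. Thus
\[
|\la\Phi\ra|\le Z_\Phi^{1/16}Z^{-1/M},
\]
where $Z_\Phi$ is the weight of a \emph{small system} of sixteen blocks, carrying $\Phi$ and its mirror images. The small system consists of $4\times4$ rings of $n$ sites and has duration $2\theta n$.

Write $Z_\Phi=e^{-32\theta nE_n}\mathcal Z_\Phi$. Discarding the hops between chains shows that $Z\ge e^{\beta L^3/\pi}$, that is, $Z^{1/M}\ge e^{2\theta n^2/\pi}$. By \eqref{casimir},
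\begin{equation}\label{transfer}
|\la\Phi\ra|\le C\,\mathcal Z_\Phi^{1/16}.
\end{equation}
The right side depends on $L$ and $\beta$ only through $\theta$.

In the scaled time $\tau=t/n$, the generator of the small system is $\K$ plus a bounded number of terms $-\frac12\eps n^{3/2}W$. We expand $\mathcal Z_\Phi$ in these terms. Consider $p$ insertions $O_1,\dots,O_p$ in a fixed order, with their times integrated. Each gap $s$ between insertions carries
\[
\|(1+\K)^{4/5}e^{-s\K}\|\le Cs^{-4/5}.
\]
The longest gap is at least $2/p$, so by \eqref{trace} we can use the trace norm there at a cost $C^p$. Integrating over the gaps bounds the term by
\begin{equation}\label{dyson}
\frac{C^p}{\Gamma(p/5)}\prod_{i=1}^p\|O_i\|_* .
\end{equation}
By Lemma \ref{norms} the series converges absolutely for every value of $\eps n^{3/2}$, uniformly in $n$. This remains true if we add time-dependent perturbations of bounded $*$-norm.

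\begin{lemma}\label{local}
Let $\eps n^{3/2}\le\lambda$, and let $O$ act on the sites of one block. Then
\[
|\la O\ra|\le C(\lambda)\|O\|_*,\qquad|\la O[\phi_n]^2\ra|\le C(\lambda)\|O\|_*^2,
\]
where the norm is computed in the small system.
\end{lemma}
\begin{proof}
Take $\Phi=O[\phi_n]$ or $\Phi=O[\phi_n]^2$. Mirror images of $O$ have the same norm as $O$, and each of their $16$ or $32$ times is integrated separately. Now use \eqref{transfer} and \eqref{dyson}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Apply Lemma \ref{local} to $O=n^{1/4}X_{0,0}$.
\end{proof}

Taking $O=W$ instead, and using translation invariance, we get
\begin{equation}\label{hoprate}
\la b^*_{x,y}b_{x,y'}\ra\le C(\lambda)n^{-1/2},\qquad y\sim y'.
\end{equation}

\subsection{The renormalized sum rule}
\begin{proof}[Proof of Proposition \ref{sumrule}]
Place the support of $f_{n/8}$ in the middle of an arc $B$ of $n/2$ sites. Let $H_B$ be the Hamiltonian of this open arc. Fix a smooth even probability density $\chi$ on $[-1,1]$ and set
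\[
O=n^{1/4}X(f_{n/8}),\qquad
\tilde O=\int\chi(s)\,e^{i\delta snH_B}Oe^{-i\delta snH_B}\,ds,\qquad\tilde X=n^{-1/4}\tilde O .
\]
The Lieb--Robinson bound \cite{LR} says that an operator evolved for time $t$ commutes with terms at distance $d$ from its support, up to an error $Ce^{Ct-cd}$ times their norms and the size of the support. For small $\delta$ we may therefore replace $H_B$ by the Hamiltonian of any ring containing $B$, both in $\tilde O$ and in $[H_B,\tilde O]$. The error is $O(e^{-cn})$ in norm, and we neglect it from now on. In the small system we then have
\[
\tilde O=\int\chi(s)e^{i\delta s\K}Oe^{-i\delta s\K}\,ds .
\]

By Lemma \ref{norms}, $\|P_E(O-\tilde O)P_E\|\le CE^{1/8}\min(1,\delta E)$. Summing over dyadic energies gives $\|O-\tilde O\|_*\le C\delta^{2/5-1/8}\le C\delta^{1/4}$. Lemma \ref{local} now proves the bound on $R$.

Let $\mathcal D^s$ be the space with norm $\|(1+\K)^s\,\cdot\,\|$, and put $J=\max(i,j)$. We always have $\|\Pi_i\tilde O\Pi_j\|\le C2^{J/8}$. If $|i-j|\ge2$, only energy differences of size at least $2^{J-1}$ occur. We may then cut $\hat\chi(\delta\,\cdot)$ off smoothly below $2^{J-2}$. The resulting kernel has $L^1$ norm at most $C(\delta2^J)^{-2}$, so the bound improves by this factor. It follows that
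\[
\|\tilde O\|_{\mathcal D^s\to\mathcal D^{s-1/7}}\le C\delta^{-2},\qquad
\|[\K,\tilde O]\|_{\mathcal D^s\to\mathcal D^{s-1/7}}\le C\delta^{-3},\qquad|s|\le\tfrac12,
\]
where for the commutator $\chi$ is replaced by a multiple of $\chi'/\delta$.

By Lemma \ref{norms}, $W$ and $W^*$ are bounded from $\mathcal D^s$ to $\mathcal D^{-s'}$ whenever $s,s'>0$ and $s+s'>1/2$. Since $\frac25-\frac27>0$ and $\frac45-\frac27>\frac12$, the products $W\tilde O^2$, $\tilde OW\tilde O$ and $\tilde O^2W$ have $*$-norm at most $C\delta^{-4}$. Also $\|[\tilde O,[\K,\tilde O]]\|_*\le C\delta^{-5}$.

Finally, $[\tilde O,[nH,\tilde O]]$ is the sum of $[\tilde O,[nH_B,\tilde O]]$ and, for each of the four neighbouring chains, a term $-\frac12\eps n^{3/2}[\tilde O,[W+W^*,\tilde O]]$ with $W$ restricted to $B$. Each of these fits in a block. Lemma \ref{local} gives $\la[\tilde O,[nH,\tilde O]]\ra\le C\delta^{-5}$, as required.
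\end{proof}

\section{Asymptotics of the correlations along a chain}\label{asymptotics}

\subsection{The scaling limit of a ring}
Fix $E$ and let $n$ be large. An eigenvector with $\K\le E$ has $N=n/2+Q$ particles. It is obtained from the symmetric Fermi sea by an integer shift $w$ of all momenta, followed by particle-hole excitations near the two edges. The nonnegative ground state $\psi_N$ of the sector gives the lowest vector with labels $(Q,w)$, namely $\psi_N\prod_je^{2\pi iwx_j/n}$.

The boson--fermion correspondence \cite{ML,Hal} identifies these eigenvectors with an orthonormal basis of a space $\mathcal F$. This space is the sum over $(Q,w)\in\Z^2$ of the Fock spaces of two commuting families of oscillators, with
\[
[\alpha_k,\alpha_l]=[\bar\alpha_k,\bar\alpha_l]=k\delta_{k+l,0}.
\]
Put $\alpha_0=Q/2+w$ and $\bar\alpha_0=Q/2-w$. Expanding the dispersion at the two edges gives, in the sense of matrix elements,
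\[
\K\to\frac\pi2Q^2+2\pi w^2+2\pi\sum_{k>0}(\alpha_{-k}\alpha_k+\bar\alpha_{-k}\bar\alpha_k),\qquad
\rho_k\to\alpha_k+\bar\alpha_{-k},\qquad j_k\to\alpha_k-\bar\alpha_{-k}.
\]
Let $e^{\Theta_0}$ be the shift $Q\mapsto Q+1$, so that formally $[Q,\Theta_0]=1$. In scaled coordinates $v=(\xi,\tau)=(x/n,t/n)$ define
\[
\Theta(v)=\Theta_0+\pi Q\tau-2\pi iw\xi-\frac12\sum_{k\ne0}\frac{e^{-2\pi k\tau}}k\big(\alpha_ke^{2\pi ik\xi}+\bar\alpha_ke^{-2\pi ik\xi}\big),\qquad
\V_\pm(v)={:}e^{\pm\Theta(v)}{:}\,.
\]
The colons denote normal ordering of the oscillators and symmetric ordering of $Q$ and $\Theta_0$. Every term of $\Theta$ is harmonic in $v$. The limiting density is $\partial_\tau\Theta/\pi$ and the limiting current is $i\partial_\xi\Theta/\pi$. Summing the modes, the time-ordered contraction of $\Theta(v)$ with $\Theta(v')$ is $\Gamma(v-v')$, where
\[
\Gamma(\xi,\tau)=\tfrac12\log|2\sinh\pi(\tau+i\xi)| .
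\]
This function is harmonic on the cylinder away from the origin.

\begin{lemma}\label{vertex}
There are numbers $\gamma_n\in[c,C]$ such that the matrix elements of $\gamma_n^{-1}n^{1/4}b^\pm_x$ converge to those of $\V_\pm(\xi,0)$ whenever $x/n\to\xi$.
\end{lemma}
\begin{proof}
By translation invariance and taking adjoints, it suffices to treat $b_0^*$. By Lemma \ref{norms} the matrix elements of $n^{1/4}b_0^*$ have subsequential limits $\V$, and $\|P_E\V P_E\|\le CE^{1/4}$. On the lattice,
\[
[\rho_k,b_0^*]=b_0^*,\qquad\|[j_k-j_0,b_0^*]\|\le C|k|/n .
\]
Each matrix element of these commutators involves a bounded number of intermediate vectors, so the relations pass to the limit. Consider the part $\V^{(h)}$ of $\V$ which maps the sector $(Q,w)$ to $(Q+1,w+h)$. Since $j_0\to2w$, we get
\[
[\alpha_k,\V^{(h)}]=(\tfrac12+h)\V^{(h)},\qquad[\bar\alpha_k,\V^{(h)}]=(\tfrac12-h)\V^{(h)},\qquad k\ne0.
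\]
These relations determine $\V^{(h)}$ up to a constant: it is a multiple of a normal ordered exponential. The image of the lowest vector under this exponential has squared norm at oscillator level $l$ equal to the coefficient of $z^l$ in $(1-z)^{-1/2-2h^2}$. Its squared norm up to energy $E$ thus grows like $E^{1/2+2h^2}$. The bound on $P_E\V P_E$ forces $\V^{(h)}=0$ for $h\ne0$.

For $h=0$ the exponential is that of $\V_+(0,0)$. The constant is the limit of $n^{1/4}\la\psi_{N+1},b_0^*\psi_N\ra$, which does not involve $w$. Let $\gamma_n$ be this quantity at $N=n/2$. By Lemma \ref{formfactor}, $\gamma_n\in[c,C]$ and the limit does not depend on $Q$.
\end{proof}

\subsection{A local identity}
We work on the chain $y=0$ of a block, which in scaled coordinates is $[0,\frac12]\times[0,\theta]$. Let $D$ and $D'$ be the squares of side $1/16$ centred at $(\frac14,\frac34)$ and $(\frac14,\frac14)$. Let $\varrho$ be a smooth radial probability density supported in the disc of radius $1/16$. For $u\in D$ and $u'\in D'$ define
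\begin{align*}
A(v)&=(u-u')\int_0^1\varrho\big(v-u'-s(u-u')\big)\,ds,\\
\varphi(v)&=(\Gamma-\varrho*\Gamma)(v-u)-(\Gamma-\varrho*\Gamma)(v-u').
\end{align*}
The vector field $A=(A_\xi,A_\tau)$ is supported in the interior of the block. So is $\varphi$, by the mean value property, and $\varphi$ is smooth away from $u$ and $u'$. Put
\[
\J=\int A\cdot\nabla\Theta\,dv+\frac\pi2\int A_\xi^2\,dv,
\]
and let $e^{\J}$ denote the time-ordered exponential.

\begin{lemma}\label{identity}
There is a continuous function $\kappa>0$ on $D\times D'$ such that, for points $v_i$ whose times are distinct from each other and from those of $u$ and $u'$,
\[
\V_+(u)\V_-(u')\prod_i\V_{\sigma_i}(v_i)=\kappa(u,u')\,e^{\J}\prod_ie^{\sigma_i\varphi(v_i)}\V_{\sigma_i}(v_i)
\]
as time-ordered products. The identity persists if both sides contain further exponentials $e^{\int A'\cdot\nabla\Theta}$ with $A'$ smooth and supported outside the block.
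\end{lemma}
\begin{proof}
By Wick's theorem, each side is a normal ordered exponential multiplied by the exponential of the contractions. The mean value property, applied to each mode, gives
\[
\int A\cdot\nabla\Theta=(\varrho*\Theta)(u)-(\varrho*\Theta)(u')=\Theta(u)-\Theta(u').
\]
Hence the two normal ordered exponentials agree. The contraction of $\Theta(v)$ with the pair of operators at $u,u'$ is $\Gamma(v-u)-\Gamma(v-u')$. Its contraction with $\J$ is the same expression with $\varrho*\Gamma$ in place of $\Gamma$. The difference is $\varphi(v)$.

Contractions of two gradients are second derivatives of $\Gamma$, up to a contact term on the diagonal. Since $A'$ vanishes on the supports of $A$ and $\varphi$, it contributes equally to both sides. What remains is $-\Gamma(u-u')$, the self-contraction of $\J$ and the scalar term of $\J$. These are real, continuous in $(u,u')$, and independent of the other insertions. They define $\log\kappa$.
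\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Proposition \ref{lower}]
For a configuration of world lines, let $\nu_x(\tau)$ be the occupation of the site $(x,0)$ at scaled time $\tau$. Define
\[
\Xi=\pi\sum_x\int A_\tau(x/n,\tau)\big(\nu_x(\tau)-\tfrac12\big)\,d\tau
+\frac\pi n\sum_{v}\pm A_\xi(v)+\sum_{v'}\sigma(v')\varphi(v').
\]
Here $v$ runs over the hops along the chain $y=0$, with the plus sign for a hop to the right. The point $v'$ runs over the hops between this chain and its neighbours, with $\sigma=+1$ for an arrival and $\sigma=-1$ for a departure. Let $\mathcal E$ be the event that no $v'$ lies within distance $r_0$ of $u$ or $u'$.

By \eqref{hoprate}, the expected number of such hops is at most $C(\lambda)r_0^2$ for large $n$. Choose $r_0=r_0(\lambda)$ so that $\mathcal E$ has probability at least $1/2$. Exchanging particles and holes preserves the measure and $\mathcal E$, and changes the sign of $\Xi$. Therefore
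\begin{equation}\label{jensen}
\la e^\Xi1_{\mathcal E}\ra=\la\cosh(\Xi)1_{\mathcal E}\ra\ge\tfrac12 .
\end{equation}

Let $\Phi$ be the average of
\begin{equation}\label{Phi}
\gamma_n^{-2}n^{1/2}\,b^+(u)b^-(u')\,1_{\mathcal E}-\kappa(u,u')\,e^\Xi1_{\mathcal E}
\end{equation}
over independent uniform $u\in D$ and $u'\in D'$, with spatial coordinates in $n^{-1}\Z$. This is a local observable. We claim that $\mathcal Z_\Phi\to0$ as $n\to\infty$, uniformly in $\eps n^{3/2}\le\lambda$ and $\theta\in[1,2]$. It suffices to check this along sequences for which $\eps n^{3/2}$, $\theta$ and $\gamma_n$ converge.

The factors $1_{\mathcal E}$ and $e^{\sigma\varphi}$ multiply the hops between chains by bounded, piecewise continuous weights. They therefore preserve the form of the operators $W$. The first two sums in $\Xi$ add to $-\K$ the time-dependent term
\[
\pi\sum_xA_\tau\big(b_x^*b_x-\tfrac12\big)
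+\frac n2\sum_x\Big[(e^{\pi A_\xi/n}-1)b^*_{x+1}b_x+(e^{-\pi A_\xi/n}-1)b^*_xb_{x+1}\Big].
\]
Expand the exponentials. The terms linear in $A$ are combinations of $\rho_k$ and $j_k$ with rapidly decaying coefficients. They have bounded $*$-norm, and they converge to $\int A\cdot\nabla\Theta\,d\xi$. The quadratic term is bounded in norm. It converges to $\frac\pi2\int A_\xi^2\,d\xi$, because $b^*_{x+1}b_x+b_x^*b_{x+1}\to2/\pi$ in matrix elements. The rest is $O(1/n)$ in norm. Thus this perturbation converges to the integrand of $\J$.

The times of all inserted operators are integrated separately, including those of $u$, $u'$ and their mirror images. So \eqref{dyson} dominates the expansion of $\mathcal Z_\Phi$. At distinct times each term converges, by Lemma \ref{vertex}, the bounds on the $*$-norms and \eqref{trace}. Hence $\mathcal Z_\Phi$ converges to the corresponding absolutely convergent expansion on $\mathcal F^{\otimes16}$.

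In that expansion, fix the hops between chains. Fix also the points $u,u'$ in every block, and one of the two terms of \eqref{Phi} in each of the fifteen mirror blocks. The trace factorizes over the rings. On the ring $y=0$, the two terms of \eqref{Phi} in the original block cancel by Lemma \ref{identity}. This proves the claim.

By \eqref{transfer}, $\la\Phi\ra\to0$ uniformly in $L$ and $\beta$. All weights of world lines are positive, so $\la b^+(u)b^-(u')1_{\mathcal E}\ra\le G(u-u')$. Together with \eqref{jensen}, this shows that the average of $G(u-u')$ over $D\times D'$ is at least
\[
\big(\tfrac12\gamma_n^2\min\kappa-o(1)\big)\,n^{-1/2}.
\]
Neither $\kappa$ nor the lower bound on $\gamma_n$ depends on $\lambda$. Since $D,D'\subset[0,1]^2$ and $G\ge0$, the proposition follows.
\end{proof}

\section{Some technical lemmas}

Both lemmas are evaluations of Cauchy determinants. Write $s(m)=\sin(\pi m/n)$. We use
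\begin{gather*}
s(m-h)s(m+h)=s(m)^2-s(h)^2,\\
\prod_{m=1}^{n-1}s(m)=n2^{1-n},\qquad\prod_{m=1}^ns(m-\tfrac12)=2^{1-n},
\end{gather*}
and the two product formulas with $n/2$ in place of $n$.

\begin{lemma}\label{toeplitz}
For $0\le x\le n/2$ we have $G_n(x,0)\le C(1+x)^{-1/2}$.
\end{lemma}
\begin{proof}
By \cite{LSM}, $G_n(x,0)$ is the $x\times x$ determinant of $(a_{i-j+1})$, where $a_0=0$ and otherwise $a_m=2\sin(\pi m/2)/(ns(m))$. Since $a_m$ vanishes for even $m$, the determinant factors as $R_{\lfloor x/2\rfloor}R_{\lceil x/2\rceil}$. Here $R_0=1$, and Cauchy's formula gives
\[
\frac{R_{m+1}}{R_m}=\frac2{ns(1)}\prod_{k=1}^m\Big(1-\frac{s(1)^2}{s(2k)^2}\Big)^{-1}.
\]
At $m=n/4-1$ the product formulas show that this ratio is $\cos(\pi/n)\le1$. As $s(2k)\le2ks(1)$, for $m<n/4$ we get
\[
\frac{R_{m+1}}{R_m}\le\exp\Big(-\sum_{k=m+1}^{n/4-1}\frac1{4k^2}\Big)\le\exp\Big(-\frac1{4(m+1)}+\frac1n\Big).
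\]
Hence $R_m\le C(1+m)^{-1/4}$ for $m\le n/4$.
\end{proof}

\begin{lemma}\label{formfactor}
Let $F(N)=\la\psi_{N+1},b_0^*\psi_N\ra$. Then $cn^{-1/4}\le F(n/2)\le Cn^{-1/4}$, and $F(n/2+Q)/F(n/2)\to1$ for every fixed $Q$.
\end{lemma}
\begin{proof}
Both vectors are Slater determinants, with momenta $2\pi j/n$ and $2\pi i/n$ which interlace. By the Cauchy--Binet formula, $n^{1/2}F(N)$ is the modulus of a determinant with one column of ones and the other entries $n^{-1}\cot(\pi(i-j)/n)$. Cauchy's formula gives
\[
F(N)=n^{-N-1/2}\prod_{m=1}^N\frac{s(m)^{2N+1-2m}}{s(m-\frac12)^{2N+2-2m}} .
\]
Put $r(N)=F(N)/F(N-1)$. The product formulas give $r(n/2)=1$. For $m\ge2$,
\[
\frac{r(m)}{r(m-1)}=1-\frac{s(\frac12)^2}{s(m-\frac12)^2}.
\]
This is $1+O(n^{-2})$ near $m=n/2$, which proves the second claim. For $2\le m\le n/2$ it is $1-(2m-1)^{-2}+O(n^{-2})$. Since $F(0)=n^{-1/2}$,
\[
\log F(n/2)=-\tfrac12\log n-\sum_{m=2}^{n/2}(m-1)\log\frac{r(m)}{r(m-1)}=-\tfrac14\log n+O(1).\qedhere
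\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BU} J.~E. Bj\"ornberg and D. Ueltschi, \emph{Reflection positivity and infrared bounds for quantum spin systems}, arXiv:2204.12896.
\bibitem{BLK} G. Bollmark, N. Laflorencie and A. Kantian, \emph{Dimensional crossover and phase transitions in coupled chains: Density matrix renormalization group results}, arXiv:2005.02364.
\bibitem{CHG} M.~A. Cazalilla, A.~F. Ho and T. Giamarchi, \emph{Interacting Bose gases in quasi-one-dimensional optical lattices}, New J. Phys. 8 (2006), 158.
\bibitem{DLS} F.~J. Dyson, E.~H. Lieb and B. Simon, \emph{Phase transitions in quantum spin systems with isotropic and nonisotropic interactions}, J. Stat. Phys. 18 (1978), 335--383.
\bibitem{EL} K.~B. Efetov and A.~I. Larkin, \emph{Effect of fluctuations on the transition temperature in quasi-one-dimensional superconductors}, Sov. Phys. JETP 39 (1974), 1129.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.~H. Lieb and B. Simon, \emph{Phase transitions and reflection positivity I}, Comm. Math. Phys. 62 (1978), 1--34.
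\bibitem{FP} J. Fr\"ohlich and Y.~M. Park, \emph{Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems}, Comm. Math. Phys. 59 (1978), 235--266.
\bibitem{GJ} J. Glimm and A. Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed., Springer, 1987.
\bibitem{Hal} F.~D.~M. Haldane, \emph{`Luttinger liquid theory' of one-dimensional quantum fluids I}, J. Phys. C 14 (1981), 2585--2609.
\bibitem{HL} O.~J. Heilmann and E.~H. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. 25 (1972), 190--232.
\bibitem{KLS} T. Kennedy, E.~H. Lieb and B.~S. Shastry, \emph{The XY model has long-range order for all spins and all dimensions greater than one}, Phys. Rev. Lett. 61 (1988), 2582--2584.
\bibitem{KT} T. Koma and H. Tasaki, \emph{Decay of superconducting and magnetic correlations in one- and two-dimensional Hubbard models}, Phys. Rev. Lett. 68 (1992), 3248--3251.
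\bibitem{KM} K.~K. Kozlowski and J.~M. Maillet, \emph{Microscopic approach to a class of 1D quantum critical models}, J. Phys. A 48 (2015), 484004.
\bibitem{LR} E.~H. Lieb and D.~W. Robinson, \emph{The finite group velocity of quantum spin systems}, Comm. Math. Phys. 28 (1972), 251--257.
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, \emph{Two soluble models of an antiferromagnetic chain}, Ann. Physics 16 (1961), 407--466.
\bibitem{ML} D.~C. Mattis and E.~H. Lieb, \emph{Exact solution of a many-fermion system and its associated boson field}, J. Math. Phys. 6 (1965), 304--312.
\bibitem{McC} B.~M. McCoy, \emph{Spin correlation functions of the X-Y model}, Phys. Rev. 173 (1968), 531--541.
\bibitem{SIP} D.~J. Scalapino, Y. Imry and P. Pincus, \emph{Generalized Ginzburg--Landau theory of pseudo-one-dimensional systems}, Phys. Rev. B 11 (1975), 2042--2048.
\bibitem{Sch} H.~J. Schulz, \emph{Dynamics of coupled quantum spin chains}, Phys. Rev. Lett. 77 (1996), 2790--2793.
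\bibitem{SGCI} A. Shashi, L.~I. Glazman, J.-S. Caux and A. Imambekov, \emph{Nonuniversal prefactors in the correlation functions of one-dimensional quantum liquids}, Phys. Rev. B 84 (2011), 045408.
\end{thebibliography}
\end{document}
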